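\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathbb{R}^{d+1}_+}
\newcommand{\Hc}{\overline{\mathbb{R}^{d+1}_+}}
\newcommand{\Ap}{A^{\shortparallel}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\defeq}{\triangleq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}

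\title[A short proof of the magnetic trace theorem]{A short proof of the trace theorem for magnetic Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nguyen and Van Schaftingen's gauge-invariant trace and extension theorem for the magnetic Sobolev space $W^{1,p}_A(\mathbb{R}^{d+1}_+)$ with bounded magnetic field $dA$. We write down a map $\omega$ into the unit sphere of $\mathbb{C}^N$ whose covariant gradient is bounded. By the Leibniz rule, multiplication by $\bar\omega$ makes the magnetic spaces retracts of the classical ones, in the half-space and on its boundary simultaneously. Both halves of the theorem then follow from the case $A=0$, whose proof is included. The argument covers weighted spaces and uses no density theorem for magnetic spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, let $\Hs\defeq\R^d\times(0,+\infty)$, and let $A\in C^1(\Hc,\R^{d+1})$. For $1\le p<+\infty$, the \emph{magnetic Sobolev space} $W^{1,p}_A(\Hs)$ consists of the functions $U\in W^{1,1}_{\mathrm{loc}}(\Hs,\Cset)$ that belong to $L^p$ together with their \emph{covariant gradient}
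\[
 \nabla_AU\defeq\nabla U+iAU .
\]
When $p=2$, the integral of $\abs{\nabla_AU}^2$ is the kinetic energy of a charged quantum particle in the \emph{magnetic field} $dA$, where $dA[v,w]\defeq\partial_vA\cdot w-\partial_wA\cdot v$ (see, e.g., \cite[Chapter 7]{LL}). A \emph{change of gauge} $(A,U)\mapsto(A+\nabla\Phi,e^{-i\Phi}U)$ preserves $\abs U$, $\abs{\nabla_AU}$ and $dA$. One therefore looks for estimates whose constants depend on $A$ only through $\norm{dA}_{L^\infty}$, the supremum of $\abs{dA(X)[v,w]}$ over all points $X$ and all unit vectors $v,w$.

\medskip
For $A=0$ and $p>1$, Gagliardo \cite{Ga} identified the space of traces as $W^{1-1/p,p}(\R^d)$. Uspenski\u{\i} \cite{Us} obtained all the spaces $W^{s,p}(\R^d)$, $0<s<1$, as traces of weighted Sobolev spaces (see also \cite{MR}). A bounded potential $A$ does not change the Sobolev space. A bounded field, however, need not have a bounded potential: the flux of a nonzero constant field through a suitable disc of radius $\rho$ is of order $\rho^2$, while the circulation of a bounded potential around that disc is $O(\rho)$.

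The trace problem for bounded fields was solved by Nguyen and Van Schaftingen \cite{NVS}. To state their result, we set for $X,Y\in\Hc$
\[
 \I_A(X,Y)\defeq\int_0^1A\bigl(X+\tau(Y-X)\bigr)\cdot(Y-X)\dif\tau ,
\]
and we identify $x\in\R^d$ with $(x,0)$. For $x,y\in\R^d$, the number $\I_A(x,y)$ depends only on $\Ap\defeq(A_1,\dotsc,A_d)(\cdot,0)$. Given $0<s<1$, the space $W^{s,p}_{\Ap}(\R^d)$ consists of the functions $u\in L^p(\R^d,\Cset)$ such that
\[
 \abs u_{W^{s,p}_{\Ap}}^p\defeq\iint\limits_{\R^d\times\R^d}\frac{\abs{e^{i\I_A(x,y)}u(y)-u(x)}^p}{\abs{y-x}^{d+sp}}\dif x\dif y<+\infty .
\]
The purpose of this note is to give a simpler proof of the following theorem \cite[Theorem~1.1]{NVS}.\footnote{Numbered references to \cite{NVS} are to the arXiv version.}

\begin{theorem}[Nguyen and Van Schaftingen]\label{thm-main}
For every $d\ge1$ and $1<p<+\infty$, there is a constant $C_{d,p}$ with the following properties. Suppose that $A\in C^1(\Hc,\R^{d+1})$, $\beta\ge0$ and $\norm{dA}_{L^\infty}\le\beta$.
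\begin{enumerate}[(i)]
\item If $U\in C^1_c(\Hc,\Cset)$ and $u=U(\cdot,0)$, then
\[
 \abs u_{W^{1-1/p,p}_{\Ap}}+\beta^{\frac12-\frac1{2p}}\norm u_{L^p(\R^d)}
 \le C_{d,p}\Bigl(\norm{\nabla_AU}_{L^p(\Hs)}+\beta^{\frac12}\norm U_{L^p(\Hs)}\Bigr).
\]
\item There is a linear map $u\mapsto U$ from $C^1_c(\R^d,\Cset)$ to $C^1_c(\Hc,\Cset)$ with $U(\cdot,0)=u$ and
\[
 \norm{\nabla_AU}_{L^p(\Hs)}+\beta^{\frac12}\norm U_{L^p(\Hs)}
 \le C_{d,p}\Bigl(\abs u_{W^{1-1/p,p}_{\Ap}}+\beta^{\frac12-\frac1{2p}}\norm u_{L^p(\R^d)}\Bigr).
\]
\end{enumerate}
\end{theorem}

Our argument applies equally to weighted spaces and to nonsmooth functions. For $0<s<1$ and $1\le p<+\infty$, we write throughout
\[
 \gamma\defeq(1-s)p-1\in(-1,p-1),
 \qquad
 \norm F_{L^p_\gamma}^p\defeq\iint\limits_{\Hs}\abs{F(x,t)}^p\,t^\gamma\dif x\dif t ,
\]
and we define $W^{1,p}_{A,\gamma}(\Hs)$ as above, with $L^p_\gamma$ in place of $L^p$. The spaces $W^{1,p}_{A,\gamma}$ and $W^{s,p}_{\Ap}$ are normed by $\norm{\nabla_AU}_{L^p_\gamma}+\norm U_{L^p_\gamma}$ and $\abs u_{W^{s,p}_{\Ap}}+\norm u_{L^p}$. We drop the potential from the notation when it is zero. We say that $U$ has the \emph{trace} $u=\Tr U$ if $U(\cdot,t)\to u$ in $L^p(\R^d)$ as $t\to0$ outside a null set. For $U\in C^1_c(\Hc)$, the trace is $U(\cdot,0)$. The next statement contains \cite[Theorems 1.2 and 4.3]{NVS}.

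\begin{theorem}\label{thm-weight}
Let $d\ge1$, $0<s<1$, $1\le p<+\infty$ and $\beta>0$. Suppose that $A\in C^1(\Hc,\R^{d+1})$ and $\norm{dA}_{L^\infty}\le\beta$. Then, with a constant $C$ depending only on $d$, $s$ and $p$:
\begin{enumerate}[(i)]
\item Every $U\in W^{1,p}_{A,\gamma}(\Hs)$ has a trace $u\in W^{s,p}_{\Ap}(\R^d)$, and
\[
 \abs u_{W^{s,p}_{\Ap}}+\beta^{\frac s2}\norm u_{L^p}
 \le C\bigl(\norm{\nabla_AU}_{L^p_\gamma}+\beta^{\frac12}\norm U_{L^p_\gamma}\bigr).
\]
\item The trace has a linear right inverse $\Ext:W^{s,p}_{\Ap}(\R^d)\to W^{1,p}_{A,\gamma}(\Hs)$, which maps $C^1_c(\R^d)$ into $C^1_c(\Hc)$, and $U=\Ext u$ satisfies
\[
 \norm{\nabla_AU}_{L^p_\gamma}+\beta^{\frac12}\norm U_{L^p_\gamma}
 \le C\bigl(\abs u_{W^{s,p}_{\Ap}}+\beta^{\frac s2}\norm u_{L^p}\bigr).
\]
\end{enumerate}
\end{theorem}

The proof in \cite{NVS} carries the phases $e^{i\I_A}$ through each step of Gagliardo's argument. For the trace, it uses the Stokes formula on triangles, a three-point inequality with a flux error, and the diamagnetic inequality. For the extension, it differentiates a mollifier twisted by the phases and estimates the resulting terms separately. Two density lemmas then lead to the full spaces. The only other proof we know, by Van Schaftingen and Winter \cite{VSW}, follows the same plan for non-abelian connections, with holonomy estimates in place of the Stokes formula. The paper \cite{NVS} also has results on constant fields and on bounded domains, which we do not discuss.

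\medskip
Our idea is to remove the magnetic field before any trace is taken. By scaling, we may assume that $\beta=1$. We write down a map $\omega:\Hc\to\Cset^N$, with $N=2^{d+1}$, such that
\[
 \abs\omega=1\qquad\text{and}\qquad\abs{\nabla_A\omega}\le C_d .
\]
With $N=1$, this would be a gauge in which $A$ is bounded; the extra components remove the flux obstruction described above. The Leibniz rule shows that the gauge-invariant products $\bar\omega_jU$ and $\bar\omega_ju$ lie in ordinary Sobolev spaces. If $E$ is the classical extension operator, the theorem then comes down to the formulas
\[
 \Tr U=\sum_{j=1}^N\omega_j\Tr(\bar\omega_jU),
 \qquad
 \Ext u=\sum_{j=1}^N\omega_j\,E(\bar\omega_ju).
\]
The field $dA$ enters only once, in the construction of $\omega$. Sections \ref{sect-omega}--\ref{sect-proof} carry out this reduction. The appendix proves the case $A=0$, so that no trace theorem is taken for granted.

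The ingredients of $\omega$ are known. Localization at the scale $\beta^{-1/2}$ with local gauges is standard in magnetic spectral theory (see, e.g., \cite{FH}). The summands in \eqref{eq-omega} below are, up to normalization and sign convention, the zero-frequency elements of the magnetic Gabor frame of Cornean, Helffer and Purice \cite{CHP}. Grouping them into finitely many components is the usual way to embed a vector bundle in a trivial one; for bundles of bounded geometry, see Engel \cite[Proposition 3.17]{En} and also Kaad \cite{Ka}. For such bundles, under bounds on derivatives of every order, Gro\ss e and Schneider \cite{GS} deduced trace theorems from the Euclidean ones, with fractional spaces defined by localization and interpolation. Retractions are a standard tool for function spaces \cite[\S1.2.4]{Tr}. What we add is the observation that one such embedding, built from a bound on $dA$ alone, controls both the covariant gradient and the magnetic Gagliardo seminorm.

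\section{A unit vector with bounded covariant gradient}\label{sect-omega}

This section is devoted to the construction of $\omega$. Vectors and matrices carry their Euclidean norms, and $\nabla_A$ acts on each component.

\begin{proposition}\label{prop-omega}
Let $N=2^{d+1}$. There is a constant $K$, depending only on $d$, such that for every $A\in C^1(\Hc,\R^{d+1})$ with $\norm{dA}_{L^\infty}\le1$, some map $\omega\in C^1(\Hc,\Cset^N)$ satisfies
\begin{equation}\label{eq-omega-grad}
 \abs\omega=1\qquad\text{and}\qquad\abs{\nabla_A\omega}\le K\qquad\text{in }\Hc
\end{equation}
and, for all $X,Y\in\Hc$,
\begin{equation}\label{eq-omega-diff}
 \abs{e^{i\I_A(X,Y)}\omega(Y)-\omega(X)}\le\min\{2,K\abs{Y-X}\}.
\end{equation}
\end{proposition}

We use the classical Poincar\'e gauge centred at a point $Z$.

\begin{lemma}\label{lem-gauge}
If $A\in C^1(\Hc,\R^{d+1})$ and $Z\in\Hc$, then $\Phi_Z\defeq\I_A(Z,\cdot)$ belongs to $C^1(\Hc)$ and
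\[
 \abs{\nabla\Phi_Z(X)-A(X)}\le\tfrac12\norm{dA}_{L^\infty}\abs{X-Z}\qquad\text{for every }X\in\Hc .
\]
\end{lemma}

\begin{proof}
Put $w=X-Z$ and $X_\tau=Z+\tau w$, and let $v\in\R^{d+1}$. Differentiation under the integral sign and the fundamental theorem of calculus for $\tau\mapsto\tau A(X_\tau)\cdot v$ give, respectively,
\begin{align*}
 \nabla\Phi_Z(X)\cdot v&=\int_0^1\bigl(A(X_\tau)\cdot v+\tau\,\partial_vA(X_\tau)\cdot w\bigr)\dif\tau,\\
 A(X)\cdot v&=\int_0^1\bigl(A(X_\tau)\cdot v+\tau\,\partial_wA(X_\tau)\cdot v\bigr)\dif\tau .
\end{align*}
The difference is $\int_0^1\tau\,dA(X_\tau)[v,w]\dif\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-omega}]
Fix a real function $\chi\in C^\infty_c((-1,1)^{d+1})$ whose translates $\chi_Z\defeq\chi(\cdot-Z)$ satisfy $\sum_{Z\in\Z^{d+1}}\chi_Z^2=1$. (Take a bump function that is positive on $[-\frac12,\frac12]^{d+1}$ and divide it by the square root of the corresponding sum.) If $Z_{d+1}\le-1$, then $\chi_Z$ vanishes on $\Hc$. Split the remaining lattice points into $N$ classes $\Lambda_1,\dotsc,\Lambda_N$ according to the parities of their coordinates, and define
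\begin{equation}\label{eq-omega}
 \omega_j\defeq\sum_{Z\in\Lambda_j}\chi_Z\,e^{-i\Phi_Z},\qquad j=1,\dotsc,N.
\end{equation}
Each sum is locally finite and its terms have disjoint supports. Hence $\omega$ is of class $C^1$ and $\abs\omega^2=\sum_Z\chi_Z^2=1$. By Lemma \ref{lem-gauge},
\[
 \abs{\nabla_A(\chi_Ze^{-i\Phi_Z})}=\abs{\nabla\chi_Z+i\chi_Z(A-\nabla\Phi_Z)}\le\norm{\nabla\chi}_{L^\infty}+\tfrac12\sqrt{d+1}.
\]
This proves \eqref{eq-omega-grad}, with $K$ equal to $\sqrt N$ times the right-hand side.

To obtain \eqref{eq-omega-diff}, put $X_\tau=X+\tau(Y-X)$. Since $\I_A(X,X_\tau)=\int_0^\tau A(X_\sigma)\cdot(Y-X)\dif\sigma$, we have
\[
 \frac{\mathrm d}{\mathrm d\tau}\Bigl(e^{i\I_A(X,X_\tau)}\omega(X_\tau)\Bigr)=e^{i\I_A(X,X_\tau)}\,\nabla_A\omega(X_\tau)[Y-X].
\]
Integration over $[0,1]$ gives the bound $K\abs{Y-X}$, and $\abs\omega=1$ gives the bound $2$.
\end{proof}

\section{Comparison of magnetic and classical spaces}\label{sect-compare}

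In this section, $\norm{dA}_{L^\infty}\le1$ and $\omega$ is given by Proposition \ref{prop-omega}. For a $\Cset$-valued function $U$ and a $\Cset^N$-valued function $V$ on the half-space, we set
\[
 SU\defeq(\bar\omega_1U,\dotsc,\bar\omega_NU),
 \qquad
 RV\defeq\omega_1V_1+\dotsb+\omega_NV_N .
\]
The same formulas, with $\omega(\cdot,0)$, define $S$ and $R$ for functions on $\R^d$. Both operators preserve the class $C^1_c$. Since $\abs\omega=1$,
\begin{equation}\label{eq-RS}
 RSU=U,\qquad\abs{SU}=\abs U,\qquad\abs{RV}\le\abs V .
\end{equation}
Since $\omega$ is bounded and continuous on $\Hc$, dominated convergence shows that if $V$ has a trace, then so does $RV$, and
\begin{equation}\label{eq-commute}
 \Tr RV=R\Tr V .
\end{equation}

\begin{proposition}\label{prop-compare}
Let $0<s<1$ and $1\le p<+\infty$. The operators
\begin{align*}
 S&:W^{1,p}_{A,\gamma}(\Hs)\to W^{1,p}_\gamma(\Hs,\Cset^N),&
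 R&:W^{1,p}_\gamma(\Hs,\Cset^N)\to W^{1,p}_{A,\gamma}(\Hs),\\
 S&:W^{s,p}_{\Ap}(\R^d)\to W^{s,p}(\R^d,\Cset^N),&
 R&:W^{s,p}(\R^d,\Cset^N)\to W^{s,p}_{\Ap}(\R^d)
\end{align*}
are bounded by a constant depending only on $d$, $s$ and $p$.
\end{proposition}

\begin{proof}
The Lebesgue norms are controlled by \eqref{eq-RS}. In the half-space, the Leibniz rule reads
\[
 \nabla(\bar\omega_jU)=\bar\omega_j\nabla_AU+U\,\overline{\nabla_A\omega_j},
 \qquad
 \nabla_A(\omega_jV_j)=\omega_j\nabla V_j+V_j\nabla_A\omega_j .
\]
By \eqref{eq-omega-grad} and the Cauchy--Schwarz inequality, we obtain
\[
 \abs{\nabla SU}\le\abs{\nabla_AU}+K\abs U,
 \qquad
 \abs{\nabla_ARV}\le\abs{\nabla V}+K\abs V,
\]
which bounds the first two operators.

On the boundary, fix $x,y\in\R^d$ and write $\delta v\defeq v(y)-v(x)$ and $\delta_Au\defeq e^{i\I_A(x,y)}u(y)-u(x)$. Let $\xi$ be the unit vector $e^{i\I_A(x,y)}\omega(y)$. The Leibniz rule for differences reads
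\[
 \delta(\bar\omega_ju)=\bar\xi_j\,\delta_Au+u(x)\,\overline{\delta_A\omega_j},
 \qquad
 \delta_A(\omega_jv_j)=\xi_j\,\delta v_j+v_j(x)\,\delta_A\omega_j .
\]
With $m(h)\defeq\min\{2,K\abs h\}$, we obtain in the same way from \eqref{eq-omega-diff}
\[
 \abs{\delta Su}\le\abs{\delta_Au}+m(y-x)\abs{u(x)},
 \qquad
 \abs{\delta_ARv}\le\abs{\delta v}+m(y-x)\abs{v(x)} .
\]
Taking $L^p$ norms with respect to the measure $\abs{y-x}^{-d-sp}\dif x\dif y$ gives
\[
 \abs{Su}_{W^{s,p}}\le\abs u_{W^{s,p}_{\Ap}}+M\norm u_{L^p},
 \qquad
 \abs{Rv}_{W^{s,p}_{\Ap}}\le\abs v_{W^{s,p}}+M\norm v_{L^p},
\]
where $M^p\defeq\int_{\R^d}m(h)^p\abs h^{-d-sp}\dif h$ is finite because $0<s<1$.
\end{proof}

\section{Trace and extension on the half-space}\label{sect-proof}

We now deduce the two theorems from the classical result of Gagliardo and Uspenski\u{\i}, which is proved in the appendix in the following form. It applies to $\Cset^N$-valued functions component by component. Part (iii) is needed only for the endpoint $\beta=0$ of Theorem \ref{thm-main}.

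\begin{proposition}\label{prop-classical}
Let $d\ge1$, $0<s<1$ and $1\le p<+\infty$. With a constant $C$ depending only on $d$, $s$ and $p$:
\begin{enumerate}[(i)]
\item Every $V\in W^{1,p}_\gamma(\Hs)$ has a trace $v$, and
\[
 \norm v_{L^p}\le C\norm V_{W^{1,p}_\gamma},\qquad\abs v_{W^{s,p}}\le C\norm{\nabla V}_{L^p_\gamma}.
\]
\item The trace has a linear right inverse $E:W^{s,p}(\R^d)\to W^{1,p}_\gamma(\Hs)$, of norm at most $C$, which maps $C^1_c(\R^d)$ into $C^1_c(\Hc)$.
\item There is a linear map $E_0:C^1_c(\R^d)\to C^1_c(\Hc)$ such that $(E_0v)(\cdot,0)=v$ and $\norm{\nabla E_0v}_{L^p_\gamma}\le C\abs v_{W^{s,p}}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
Let $r=\beta^{-1/2}$. Replacing $A$, $U$, $u$, $\beta$ by $rA(r\,\cdot)$, $U(r\,\cdot)$, $u(r\,\cdot)$, $1$ preserves the hypothesis and multiplies each of the four terms in the estimates by $r^{s-d/p}$. We may thus assume that $\beta=1$.

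If $U\in W^{1,p}_{A,\gamma}(\Hs)$, then $SU\in W^{1,p}_\gamma(\Hs,\Cset^N)$ has a trace. By \eqref{eq-RS} and \eqref{eq-commute}, so does $U=RSU$, and
\[
 \Tr U=R\Tr SU .
\]
The three operators on the right are bounded by Propositions \ref{prop-compare} and \ref{prop-classical}. This proves (i). By the same propositions, the operator
\[
 \Ext\defeq R\,E\,S:W^{s,p}_{\Ap}(\R^d)\to W^{1,p}_{A,\gamma}(\Hs)
\]
is bounded and preserves the class $C^1_c$. Finally, $\Tr\Ext u=R\Tr ESu=RSu=u$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $\beta>0$, apply Theorem \ref{thm-weight} with $s=1-1/p$, so that $\gamma=0$. For $\beta=0$, Lemma \ref{lem-gauge} gives $A=\nabla\Phi_0$, and thus $\I_A(x,y)=\Phi_0(y)-\Phi_0(x)$. Hence $\abs{\nabla_AU}=\abs{\nabla(e^{i\Phi_0}U)}$ and $\abs u_{W^{s,p}_{\Ap}}=\abs{e^{i\Phi_0}u}_{W^{s,p}}$. The conclusion follows from parts (i) and (iii) of Proposition \ref{prop-classical}, the extension being $e^{-i\Phi_0}E_0(e^{i\Phi_0}u)$.
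\end{proof}

\begin{remark}
Sections \ref{sect-omega} and \ref{sect-compare} apply unchanged in a whole space $\R^n$ if all lattice points are used in \eqref{eq-omega}. This explains two further results of \cite{NVS}. Let $A\in C^1(\R^n,\R^n)$ with $\norm{dA}_{L^\infty}\le1$.

First, the classical interpolation identity $(L^p,W^{1,p})_{s,p}=W^{s,p}$ implies $(L^p,W^{1,p}_A)_{s,p}=W^{s,p}_A$, since a function $u$ belongs to either of the last two spaces exactly when $Su\in W^{s,p}$ (compare \cite[Theorem 7.2]{NVS}).

Second, for $n=d+1$, even reflection need not preserve $W^{1,p}_A$, but it can be applied to $SU$. The formula
\[
 \widetilde U(x,t)\defeq\sum_{j=1}^N\omega_j(x,t)\,\overline{\omega_j(x,\abs t)}\,U(x,\abs t)
\]
therefore defines a bounded extension operator from $W^{1,p}_A(\Hs)$ to $W^{1,p}_A(\R^{d+1})$ (compare \cite[Theorem 8.1 and Remark 8.2]{NVS}).
\end{remark}

\appendix

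\section{Trace and extension without magnetic field}

The proofs of (i) and (ii) below are the classical ones \cite{Ga,Us,MR}. In (iii), two classical extensions are glued together to keep the support compact.

\begin{proof}[Proof of Proposition \ref{prop-classical}]
(i) Let $f(t)\defeq\norm{V(\cdot,t)}_{L^p(\R^d)}$ and $g(t)\defeq\norm{\nabla V(\cdot,t)}_{L^p(\R^d)}$. Since $\gamma<p-1$, H\"older's inequality gives $\int_0^1(f+g)\le C\norm V_{W^{1,p}_\gamma}$. After modification on a null set, $V$ is thus absolutely continuous up to $t=0$ on almost every vertical line. Let $v(x)$ be its limit at $(x,0)$. By Minkowski's inequality,
\[
 \norm{V(\cdot,t)-v}_{L^p}\le\int_0^tg .
\]
Hence $\norm v_{L^p}\le\int_0^1(f+g)$ and $v=\Tr V$. For almost every $t$, we have $V(\cdot,t)\in W^{1,p}(\R^d)$, so that, whenever $\abs h=t$,
\[
 \norm{v(\cdot+h)-v}_{L^p}\le\norm{V(\cdot+h,t)-V(\cdot,t)}_{L^p}+2\int_0^tg\le t\Bigl(g(t)+2\int_0^1g(\tau t)\dif\tau\Bigr).
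\]
In polar coordinates, this gives
\[
 \abs v_{W^{s,p}}^p\le\abs{\mathbb S^{d-1}}\int_0^{+\infty}\Bigl(g(t)+2\int_0^1g(\tau t)\dif\tau\Bigr)^pt^\gamma\dif t
 \le\abs{\mathbb S^{d-1}}\Bigl(1+\frac2s\Bigr)^p\norm{\nabla V}_{L^p_\gamma}^p .
\]
The last step is Minkowski's inequality, the norm of $g(\tau\,\cdot)$ in $L^p(t^\gamma\dif t)$ being $\tau^{s-1}\norm{\nabla V}_{L^p_\gamma}$.

\smallskip
(ii) For $\psi\in C^\infty_c(\R^d)$, set
\[
 P_\psi v(x,t)\defeq\int_{\R^d}\psi(z)\,v(x+tz)\dif z .
\]
If $\int\psi=0$ and $\psi$ is supported in $\{\abs z\le\rho\}$, we may subtract $v(x)$ under the integral sign. H\"older's inequality and Fubini's theorem then give
\begin{equation}\label{eq-meanzero}
 \norm{t^{-1}P_\psi v}_{L^p_\gamma}^p
 \le C_\psi\int_{\R^d}\norm{v(\cdot+h)-v}_{L^p}^p\int_{\abs h/\rho}^{+\infty}\frac{\dif t}{t^{d+sp+1}}\dif h
 =C'_\psi\abs v_{W^{s,p}}^p .
\end{equation}
Now fix $\varphi\in C^\infty_c(\R^d)$ with $\varphi\ge0$ and $\int\varphi=1$. The function $P_\varphi v$ is smooth for $t>0$, has trace $v$, and satisfies $\norm{P_\varphi v(\cdot,t)}_{L^p}\le\norm v_{L^p}$. It belongs to $C^1(\Hc)$ if $v\in C^1(\R^d)$. Differentiating the kernel $t^{-d}\varphi((y-x)/t)$, we find $\nabla P_\varphi v=t^{-1}P_\psi v$, where $\psi=-(\nabla\varphi,\operatorname{div}(z\varphi))$ has integral zero. By \eqref{eq-meanzero},
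\begin{equation}\label{eq-grad}
 \norm{\nabla P_\varphi v}_{L^p_\gamma}\le C\abs v_{W^{s,p}} .
\end{equation}
It remains to set $Ev(x,t)\defeq\theta(t)P_\varphi v(x,t)$, where $\theta\in C^\infty_c(\R)$ and $\theta(0)=1$. Indeed, since $\gamma>-1$, the $L^p_\gamma$ norms of $\theta P_\varphi v$ and $\theta'P_\varphi v$ are at most $C\norm v_{L^p}$.

\smallskip
(iii) Take two kernels $\varphi_\pm$ as in (ii), supported in $\{\pm z_1\ge2\}$. Take $\eta\in C^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$, and define
\[
 E_0v\defeq\zeta P_{\varphi_+}v+(1-\zeta)P_{\varphi_-}v,
 \qquad
 \zeta(x,t)\defeq\eta\Bigl(\frac{x_1}{1+t}\Bigr).
\]
Then $E_0v\in C^1(\Hc)$ and $(E_0v)(\cdot,0)=v$. Since $\abs{\nabla\zeta}\le C/t$, we have
\[
 \abs{\nabla E_0v}\le\abs{\nabla P_{\varphi_+}v}+\abs{\nabla P_{\varphi_-}v}+Ct^{-1}\abs{P_{\varphi_+-\varphi_-}v},
\]
and the estimate follows from \eqref{eq-meanzero} and \eqref{eq-grad}. Finally, suppose that $v$ is supported in $\{\abs x\le\rho\}$ and that $\zeta P_{\varphi_+}v$ does not vanish at $(x,t)$. Then $x_1\ge-1-t$, and $\abs{x+tz}\le\rho$ for some $z\in\supp\varphi_+$. Hence $t-1\le x_1+tz_1\le\rho$, which bounds $t$ and then $x$. The same holds for the other term by symmetry, so $E_0v$ has compact support.
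\end{proof}

\end{document}
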